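\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sg}{\sigma}
\newcommand{\G}{\Gamma}
\newcommand{\cc}{\mathcal}
\newcommand{\dH}{d_{\mathrm{Haus}}}
\newcommand{\TF}{T_{FPL}}

\numberwithin{equation}{section}

\begin{document}

\title[Selectors in pseudofinite partition lattices]{Selectors in pseudofinite partition lattices: a short proof with sharp constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Contreras-Mantilla and Sinclair that the metric of a pseudofinite partition lattice is bi-Lipschitz equivalent to the Hausdorff distance between sets of selectors. The argument lowers the constant from $4$ to $3$, which is optimal.
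\end{abstract}

\maketitle

\section{Introduction}

The rank function of a geometric lattice determines a metric, and this makes it possible to pass to continuous limits. For partition lattices an inductive limit was constructed by Bj\"orner \cite{Bj}; see also the work of Bj\"orner and Lov\'asz \cite{BL}. Contreras-Mantilla and Sinclair \cite{CS} recently approached such limits through the model theory of metric structures \cite{BBHU}. Their \emph{pseudofinite partition lattices} are the models of the theory shared by the finite partition lattices. They show that the modular elements of such a lattice form a definable set, which is a Boolean sublattice when the lattice is infinite. They then attach to an element $x$ the set $\G(x)$ of its modular complements, called \emph{selectors}. Their analysis leads up to the inequalities
\begin{equation}\label{eq:CS}
\begin{gathered}
d(x,x+y)\leq 2\,\dH(\G(x),\G(y)),\\
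d(x,y)\leq 4\,\dH(\G(x),\G(y))\leq 4\,d(x,y),
\end{gathered}
\end{equation}
by which an element is stably determined by its selectors \cite[Proposition 6.35]{CS}. The proof, which is the only one we know of, first establishes the definability of $\G(x)$ through several rounds of approximation. It then compares maximum matchings in two graphs of blocks and in a contraction of one of them.

We reprove \eqref{eq:CS}, together with the definability results behind it, and replace $4$ by $3$. Two observations account for the simplification. The first is that for every modular $z$
\[
d(z,\G(x))=1-d(x,z).
\]
This turns the Hausdorff distance into $\sup_z|d(x,z)-d(y,z)|$, with $z$ ranging over all modular elements. The upper bound in \eqref{eq:CS} becomes the triangle inequality, and for the lower bound one need not construct any selectors. The second observation is that in a finite partition lattice one of three explicit choices of $z$, all read off from a single minimal cover, gives the lower bound.

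Section \ref{sec:model} contains the one approximation argument needed to pass from finite lattices to arbitrary models. In Section \ref{sec:lattices} we express modularity by a formula. Section \ref{sec:partition} gives the finite combinatorics and the main result, Theorem \ref{thm:main}. It ends with an example showing that the constants are sharp and with a proof that the modular elements are Boolean. No result of \cite{CS} is assumed.

Several ingredients are borrowed. The framework and the formula $\vp$ below come from \cite{CS}, as does the idea of detecting non-modularity by grouping blocks in couples. Lemma \ref{lem:zero} is a quantitative form of a standard definability criterion \cite[Section 9]{BBHU}. The minimal cover argument adapts the private neighbour technique of domination theory, used by Ore \cite{Ore} and by Bollob\'as and Cockayne \cite{BC}. The finite inequality it proves is closely related to the total domination bound of Cockayne, Dawes, and Hedetniemi \cite{CDH}; see Remark \ref{rem:domination}.

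\section{Model Theory of Metric Structures}\label{sec:model}

We use continuous logic as in \cite{BBHU}. The language has constants $0,1$ and a binary operation $+$ which is $1$-Lipschitz in each variable. Structures are metrically complete. Formulas may take values in any bounded interval, which amounts to rescaling.

For $n\geq2$ let $P_n$ be the lattice of partitions of $[[n]]=\{1,\dotsc,n\}$, ordered by refinement, with join $x+y$ and meet $xy$. We write $\#$ for cardinality, so that $\#x$ is the number of blocks of $x$. The metric is
\[
d(x,y)=\frac{\#x+\#y-2\#(x+y)}{n-1}.
\]

\begin{defn}
The theory $\TF$ consists of the sentences which vanish in every $P_n$. Its models are the \emph{pseudofinite partition lattices}.
\end{defn}

If an inequality $\psi(\bar x)\leq\chi(\bar x)$ between formulas holds identically in every $P_n$, then it holds in every model of $\TF$, because $\sup_{\bar x}\max\{\psi-\chi,0\}$ belongs to $\TF$. We call this principle \emph{transfer}.

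\begin{lem}\label{lem:zero}
Let $\theta(\bar x,z)\geq0$ be a formula. Suppose that in every $P_n$, for all $\bar x$ and $z$, there is $w$ with $\theta(\bar x,w)=0$ and $d(z,w)\leq\theta(\bar x,z)$. Then for $\cc M\models\TF$ and all $\bar x,z$ in $M$, the set $Z=\{w\in M:\theta(\bar x,w)=0\}$ is nonempty and
\[
d(z,Z)\leq\theta(\bar x,z).
\]
Consequently $Z$ is definable, uniformly in $\bar x$, by $d(z,Z)=\inf_w\bigl(d(z,w)+\theta(\bar x,w)\bigr)$.
\end{lem}

\begin{proof}
We suppress $\bar x$. By transfer, $\inf_w(d(z,w)+2\theta(w))\leq\theta(z)$ holds in $\cc M$. Given $\e>0$, start at $z_0=z$ and choose successively $z_{k+1}$ with
\[
d(z_k,z_{k+1})+2\theta(z_{k+1})\leq\theta(z_k)+2^{-k-1}\e.
\]
Summing gives $\sum_{k\geq0}d(z_k,z_{k+1})+\sum_{k\geq1}\theta(z_k)\leq\theta(z)+\e$. So $(z_k)$ converges to a point of $Z$ within $\theta(z)+\e$ of $z$. For the last assertion, $d(z,Z)\leq d(z,w)+\theta(w)$ for every $w$, and restricting the infimum to $w\in Z$ gives the reverse inequality.
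\end{proof}

\section{Metric Lattices}\label{sec:lattices}

Fix $\cc M\models\TF$ and put $|x|=d(x,0)$. By transfer, $\cc M$ is a join semilattice with least element $0$ and greatest element $1$, we have $d\leq1=|1|$, and
\begin{equation}\label{eq:metric}
d(x,y)=2|x+y|-|x|-|y|.
\end{equation}
In particular $d(x,y)=|y|-|x|$ when $x\leq y$.

\begin{remark}\label{rem:meet}
A nonempty closed set $L\subseteq M$ which is closed under $+$ has a greatest element. Indeed, by \eqref{eq:metric} a sequence in $L$ along which $|\cdot|$ tends to its supremum on $L$ is Cauchy. Its limit $t$ satisfies $|t+u|=|t|$, hence $u\leq t$, for every $u\in L$. Applied to the common lower bounds of $x$ and $y$, this shows that the meet $xy$ exists.
\end{remark}

\begin{defn}
An element $z$ is \emph{(metrically) modular} if $|z+w|+|zw|=|z|+|w|$ for all $w\in M$. The set of such elements is $\mu(\cc M)$. A \emph{selector} of $x$ is a modular $z$ with $x+z=1$ and $xz=0$, and $\G(x)$ is the set of selectors of $x$.
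\end{defn}

For modular $z$ we have $d(x,z)=|x+z|-|xz|$ by \eqref{eq:metric}. Therefore
\begin{equation}\label{eq:antipode}
\G(x)=\{z\in\mu(\cc M):d(x,z)=1\}.
\end{equation}
The meet is not in the language, so we follow \cite{CS} in using the formulas
\begin{align*}
\vp(z,w)&=\inf_t\max\bigl\{|z|+|w|-|z+w|-|t|,\ d(z+t,z),\ d(w+t,w)\bigr\},\\
\sg(z)&=\sup_w\vp(z,w).
\end{align*}

\begin{lem}\label{lem:sigma}
An element $z\in M$ is modular if and only if $\sg(z)=0$.
\end{lem}

\begin{proof}
Fix $w$ and let $\rho=|z|+|w|-|z+w|$. We show that $\vp(z,w)=0$ if and only if $|zw|=\rho$. By \eqref{eq:metric}, the inequality $d(z,w)\leq d(z,t)+d(t,w)$ says that
\begin{equation}\label{eq:triangle}
|t|\leq\rho+d(z+t,z)+d(w+t,w).
\end{equation}
In particular $|zw|\leq\rho$. If equality holds, then $t=zw$ shows that $\vp(z,w)=0$.

Conversely, suppose that the maximum defining $\vp(z,w)$ is at most $\e_i$ at $t=t_i$, where $\e_i\to0$. Since $+$ is $1$-Lipschitz in each variable, $d(z+t_i+t_j,z)\leq\e_i+\e_j$, and likewise for $w$. So \eqref{eq:triangle} gives $|t_i+t_j|\leq\rho+2(\e_i+\e_j)$. As $|t_i|\geq\rho-\e_i$, it follows that $d(t_i,t_j)\leq5(\e_i+\e_j)$. The limit $t$ of $(t_i)$ lies below $z$ and $w$ and has $|t|\geq\rho$. Hence $|zw|=\rho$.
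\end{proof}

\section{Partition Lattices}\label{sec:partition}

\subsection{Finite partition lattices}

For nonempty $B\subseteq[[n]]$ let $s_B$ be the partition consisting of $B$ and singletons, and put $s_\emptyset=0$. These partitions are called \emph{singular}. We write $i(x,B)$ for the number of blocks of $x$ which meet $B$.

\begin{lem}\label{lem:singular}
Let $x\in P_n$ and let $B\subseteq[[n]]$ be nonempty. Then $s_B$ is modular,
\begin{equation}\label{eq:count}
(n-1)\bigl(1-d(x,s_B)\bigr)=\#x+\#B-2\,i(x,B),
\end{equation}
and $x$ has a selector within distance $1-d(x,s_B)$ of $s_B$.
\end{lem}

\begin{proof}
With $i=i(x,B)$ we have
\[
\#s_B=n-\#B+1,\qquad\#(x+s_B)=\#x-i+1,\qquad\#(xs_B)=n-\#B+i.
\]
Modularity and \eqref{eq:count} follow. Delete $\#B-i$ points from $B$ and add $\#x-i$ points so as to obtain a set $C$ with exactly one point in each block of $x$. Then $d(x,s_C)=1$ by \eqref{eq:count}, so $s_C\in\G(x)$ by \eqref{eq:antipode}. The triangle inequality through $s_{B\cup C}$ gives
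\[
d(s_B,s_C)\leq\frac{\#(B\triangle C)}{n-1}=1-d(x,s_B).\qedhere
\]
\end{proof}

The next result is \cite[Proposition 6.5]{CS}, with $12$ in place of $48$.

\begin{prop}\label{prop:stability}
Every $z\in P_n$ is within distance $12\,\sg(z)$ of a singular partition.
\end{prop}

\begin{proof}
Write $r(t)=(n-1)|t|=\sum_{T\in t}(\#T-1)$. We may assume that $z$ has $k\geq2$ blocks which are not singletons. Put $m=\lfloor k/2\rfloor$. Merging these $k$ blocks gives a singular partition at distance at most $2m/(n-1)$ from $z$. It therefore suffices to find $w$ with $(n-1)\vp(z,w)\geq m/6$.

Form $m$ disjoint couples out of the $k$ blocks. For each couple $\{A,A'\}$ choose two disjoint \emph{links}, that is, two-element sets with one point in $A$ and one in $A'$. Let $w$ consist of the $2m$ links and singletons. Then $r(w)=2m$ and $r(z+w)=r(z)+m$, so $r(z)+r(w)-r(z+w)=m$.

Given $t\in P_n$, put $\alpha=r(z+t)-r(z)$ and $\beta=r(w+t)-r(w)$. We bound $r(t)$. A block of $w+t$ made of $j\geq2$ blocks of $w$ has at most $2j$ points, so the blocks of $t$ inside it contribute at most $2j-1\leq3(j-1)$ to $r(t)$. The numbers $j-1$ sum to $\beta$. Every remaining block of $t$ lies in a block of $w$, so is a singleton or a link. Such a link merges its couple in $z+t$, and at most $\alpha$ couples are merged, so there are at most $2\alpha$ such links. Thus $r(t)\leq2\alpha+3\beta$, and
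\[
m\leq(m-r(t))+2\alpha+3\beta\leq6\max\{m-r(t),\alpha,\beta\}.
\]
Taking the infimum over $t$ finishes the proof.
\end{proof}

We now come to the step which replaces the matching argument of \cite{CS}.

\begin{prop}\label{prop:three}
For all $x,y\in P_n$ there is a singular $z$ with $d(x,y)\leq3\,|d(x,z)-d(y,z)|$.
\end{prop}

\begin{proof}
For $B\subseteq[[n]]$, equation \eqref{eq:count} gives
\begin{equation}\label{eq:f}
f(B):=(n-1)\bigl(d(x,s_B)-d(y,s_B)\bigr)=\#y-\#x+2\,i(x,B)-2\,i(y,B).
\end{equation}
This also holds for $B=\emptyset$, where both sides equal $\#y-\#x$.

Call a block of $y$ \emph{crossing} if it meets at least two blocks of $x$. A block of $x$ which meets no crossing block is a block of $x+y$, so there are at most $\#(x+y)$ of these. Let $F$ be a minimal family of crossing blocks such that $S=\bigcup F$ meets all the other blocks of $x$. Then $i(x,S)\geq\#x-\#(x+y)$ and $i(y,S)=\#F$, so
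\[
f(S)\geq(n-1)\,d(x,y)-2\#F.
\]

By minimality, each $Y\in F$ meets a block $X_Y$ of $x$ which meets no other member of $F$. Let $R=\bigcup_{Y\in F}X_Y$. Each $Y\in F$ meets $R$. It also meets the complement $R^c$, because it meets a block of $x$ other than $X_Y$, and that block cannot be $X_{Y'}$ for any $Y'\neq Y$. Hence $i(y,R)+i(y,R^c)\geq\#y+\#F$, whereas $i(x,R)+i(x,R^c)=\#x$. So
\[
f(R)+f(R^c)\leq-2\#F.
\]
Subtracting gives $f(S)-f(R)-f(R^c)\geq(n-1)\,d(x,y)$, and one of $s_S$, $s_R$, $s_{R^c}$ is as required.
\end{proof}

\begin{remark}\label{rem:domination}
Consider the bipartite graph which joins a block of $x$ to a block of $y$ when they intersect. It has $\#x+\#y$ vertices and $\#(x+y)$ components. A total dominating set is a set of vertices containing a neighbour of every vertex. It is proved in \cite{CDH} that a connected graph on $N\geq3$ vertices has one of size at most $2N/3$. Proposition \ref{prop:three} can also be derived by applying this bound to the components of our graph. We do not use that theorem.
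\end{remark}

\subsection{Sets of selectors}

One application of Lemma \ref{lem:zero} gives both the existence and the definability of selectors.

\begin{prop}\label{prop:distance}
Let $\cc M\models\TF$. The sets $\G(x)$ are nonempty and uniformly definable, and for all $x,z\in M$
\begin{equation}\label{eq:sandwich}
1-d(x,z)\leq d(z,\G(x))\leq1-d(x,z)+24\,\sg(z).
\end{equation}
In particular $d(z,\G(x))=1-d(x,z)$ when $z$ is modular.
\end{prop}

\begin{proof}
Let $\theta(x,z)=1-d(x,z)+24\,\sg(z)$. By Lemma \ref{lem:sigma} and \eqref{eq:antipode}, the zero set of $\theta(x,\cdot)$ is $\G(x)$ in every model. In $P_n$, Proposition \ref{prop:stability} gives a singular $s$ with $d(z,s)\leq12\,\sg(z)$. Lemma \ref{lem:singular} then gives $w\in\G(x)$ with
\[
d(z,w)\leq d(z,s)+1-d(x,s)\leq1-d(x,z)+2\,d(z,s)\leq\theta(x,z).
\]
Lemma \ref{lem:zero} now yields everything except the first inequality in \eqref{eq:sandwich}. That is the triangle inequality, since each selector of $x$ is at distance $1$ from $x$.
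\end{proof}

Recall that $\dH(A,B)=\max\{\sup_{a\in A}d(a,B),\ \sup_{b\in B}d(b,A)\}$, and that for every point $z$ we have $|d(z,A)-d(z,B)|\leq\dH(A,B)$.

\begin{thm}\label{thm:main}
Let $\cc M\models\TF$ and $x,y\in M$. Then
\begin{equation}\label{eq:haus}
\dH(\G(x),\G(y))=\sup_{z\in\mu(\cc M)}|d(x,z)-d(y,z)|,
\end{equation}
and this quantity is given by a formula in $x,y$. Moreover,
\begin{gather*}
d(x,y)\leq3\,\dH(\G(x),\G(y))\leq3\,d(x,y),\\
d(x,x+y)\leq2\,\dH(\G(x),\G(y)).
\end{gather*}
\end{thm}

\begin{proof}
Write $h=\dH(\G(x),\G(y))$, and consider the formula
\[
D(x,y)=\sup_z\bigl(|d(x,z)-d(y,z)|-24\,\sg(z)\bigr).
\]
We claim that
\[
h\leq\sup_{z\in\mu(\cc M)}|d(x,z)-d(y,z)|\leq D(x,y)\leq h.
\]
For $z\in\G(x)$ we have $d(z,\G(y))=1-d(y,z)=d(x,z)-d(y,z)$. Together with the symmetric statement this gives the first inequality. The second holds because $\sg$ vanishes on $\mu(\cc M)$. For the third, \eqref{eq:sandwich} shows that every $z\in M$ satisfies
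\[
|d(x,z)-d(y,z)|-24\,\sg(z)\leq|d(z,\G(x))-d(z,\G(y))|\leq h.
\]
This proves \eqref{eq:haus} and $h=D(x,y)$.

The bound $h\leq d(x,y)$ follows from \eqref{eq:haus} and the triangle inequality. Since singular partitions are modular, Proposition \ref{prop:three} shows that $d(x,y)\leq3D(x,y)$ in every $P_n$. By transfer the same holds in $\cc M$. Finally, taking $z=0$ in \eqref{eq:haus} gives $|y|-|x|\leq h$, so by \eqref{eq:metric}
\[
2\,d(x,x+y)=d(x,y)+|y|-|x|\leq3h+h.\qedhere
\]
\end{proof}

\begin{example}\label{ex:sharp}
None of the three inequalities can be improved. The bound $\dH\leq d$ is attained at $x=0$, $y=1$. For the other two, take $3k$ points $a_j,b_j,c_j$, where $1\leq j\leq k$. Let $x$ have the blocks $\{a_1,\dotsc,a_k\}$ and $\{b_j,c_j\}$, and let $y$ have the blocks $\{a_j,b_j\}$ and $\{c_j\}$. (The case $k=2$ is the example in \cite[Remark 6.32]{CS}.) Then $x+y=1$, so
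\[
d(x,y)=1,\qquad d(y,x+y)=\frac{2k-1}{3k-1}.
\]
No block of $y$ meets two of the sets $\{b_j,c_j\}$, and no block of $x$ contains two of the points $c_j$. Hence $-k\leq i(x,B)-i(y,B)\leq1$ for every $B$, and \eqref{eq:f} gives $|f(B)|\leq k+1$. All modular elements of $P_{3k}$ are singular by Proposition \ref{prop:stability}, so \eqref{eq:haus} yields
\[
\dH(\G(x),\G(y))\leq\frac{k+1}{3k-1}.
\]
Letting $k\to\infty$ shows that the constants $3$ and $2$ are optimal.
\end{example}

\subsection{The modular elements}

Theorem \ref{thm:main} embeds $M$ in the space of closed subsets of $\mu(\cc M)$. For completeness we also recover the description of $\mu(\cc M)$ in \cite[Lemma 6.13 and Proposition 6.15]{CS}. As in that paper, we use the standard consequence of compactness that a model of the common theory of a class of structures embeds elementarily in an ultraproduct of members of the class.

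\begin{prop}\label{prop:boolean}
Let $\cc M\models\TF$. Then $\mu(\cc M)$ is definable, with $d(z,\mu(\cc M))\leq12\,\sg(z)$. If $\cc M$ is infinite, then $\mu(\cc M)$ is a complete Boolean sublattice.
\end{prop}

\begin{proof}
By Proposition \ref{prop:stability} we may apply Lemma \ref{lem:zero} to $\theta=12\,\sg$, which gives the first assertion.

Suppose that $\cc M$ is infinite, and embed it elementarily in $\cc N=\prod_{\cc U}P_{n_i}$. Then $\lim_{\cc U}n_i=\infty$. The set $A_n=\{s_B:1\in B\}$ is a copy of the algebra of subsets of $\{2,\dotsc,n\}$, in which $+$ is union, $|\cdot|$ is normalized counting measure, and $d$ is the measure of the symmetric difference. Every singular partition is within $1/(n-1)$ of $A_n$. By Proposition \ref{prop:stability} and \L o\'s's theorem, $\mu(\cc N)$ is therefore the probability algebra $\prod_{\cc U}A_{n_i}$.

Lemma \ref{lem:sigma} gives $\mu(\cc M)=M\cap\mu(\cc N)$. This set contains $0$ and is closed under $+$. It is closed under complements, because a selector in $\cc M$ of $z\in\mu(\cc M)$ is at distance $1$ from $z$ and so is its Boolean complement. Thus $\mu(\cc M)$ is a subalgebra. The Boolean intersection of $z,w\in\mu(\cc M)$ is a common lower bound of rank $|z|+|w|-|z+w|=|zw|$, so it equals $zw$. Finally $\mu(\cc M)$ is closed, so by Remark \ref{rem:meet} each of its subsets has a greatest lower bound in $\mu(\cc M)$.
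\end{proof}

\section{Further Directions and Questions}

The right side of \eqref{eq:haus} makes sense in every geometric lattice, whether or not selectors exist. This suggests the following.

\begin{question}
For which families of geometric lattices is there a constant $C$ such that
\[
d(x,y)\leq C\max_{z\ \mathrm{modular}}|d(x,z)-d(y,z)|
\]
for all elements $x,y$ of every lattice in the family?
\end{question}

\end{document}
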